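\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\renewcommand{\part}[1]{\vspace{2em}\stepcounter{part}\begin{center}{\large\scshape Part~\Roman{part}:\hspace{5pt} #1}\end{center}\addcontentsline{toc}{part}{Part~\Roman{part}: #1}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bV}{\mathbb{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
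\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ms}{SS}

\newtheoremstyle{scthm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{scdef}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{scthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{scdef}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sharp equivariant positivity]{Sharp equivariant positivity for homogeneous varieties via conormal weights}
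\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the characters needed for a positive equivariant Schubert expansion of a subvariety of a flag manifold are controlled by its conormal geometry. The result holds in cohomology and K-theory, for every subtorus, and it bounds the number of times each character is used.

For subvarieties invariant under a connected subgroup, this replaces the $S$-factorization hypothesis of Anderson's strong positivity theorem by a linear-algebra condition, which we prove is necessary as well as sufficient. As an application, we bound the multiplicities of roots in the coproduct coefficients of back stable Grothendieck polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

The Schubert coefficients of a subvariety $Y$ of $X=G/P$ count points in generic intersections, so they are nonnegative \cite{kleiman}. If $Y$ is stable under a maximal torus $T$, the coefficients of its equivariant class are polynomials, and Graham proved that they are nonnegative in the simple roots \cite{graham}. For $Y$ with rational singularities, Brion \cite{brion} and Anderson, Griffeth, and Miller \cite{agm} found the corresponding sign rules in K-theory.

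Anderson \cite{strong} asked when more information about $Y$ confines the coefficients to a smaller cone. He treated subvarieties invariant under a subtorus $S\subset T$ and a unipotent group $A$, under two hypotheses. The group $A$ must belong to an {\it $S$-factorization} $(A,B')$ of the Borel group, and the weights of $S$ on $B'$ must be nonnegative in some basis $\beta_1,\ldots,\beta_r$ of characters. The conclusion is positivity in the $\beta_i$.

In the first part of this article we remove both hypotheses, together with the group $A$, and sharpen the conclusion. In the second part we return to subvarieties invariant under a subgroup, and determine exactly which bases give positivity.

\medskip

Our notion of positivity does not involve a basis. Let $\Xi=(\chi_1,\ldots,\chi_n)$ be a multiset of characters of $S$. Write $\Pos(\Xi)$ for the set of nonnegative integer combinations of the squarefree monomials $\prod_{i\in I}\chi_i$, for $I\subset\{1,\ldots,n\}$. Write $\Pos_K(\Xi)$ for the set of nonnegative integer combinations of the elements
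\begin{equation}\label{e.term}
  \ee^{-\gamma}\prod_{i\in I}(\ee^{-\chi_i}-1), \qquad \gamma=\sum_{i\notin I} r_i\chi_i, \quad r_i\in\Q\cap[0,1],
\end{equation}
in which $\gamma$ is a character. Thus each member of $\Xi$ is used at most once in a term, possibly fractionally.

The relevant multiset records how $Y$ fails to be transverse to the opposite Schubert cells. For an $S$-invariant locally closed subset $Y^\circ\subset X$, let $C(Y^\circ)\subset\fg^*$ be the image, under the moment map $T^*X\to\fg^*$, of the microsupport of the constant sheaf of $Y^\circ$. If $Y^\circ$ is smooth and closed, this is the image of its conormal bundle. The multiset $\Xi(Y^\circ)$ of {\it conormal weights} contains each nonzero character $\chi$ with multiplicity
\[
  \dim\big( C(Y^\circ)\cap(\Ad_g\fb^-)^\perp\cap\fg^*_{-\chi}\big),
\]
where $g$ is a general element of the centralizer of $S$.

\begin{thmA}
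Let $S\subset T$ be any subtorus, and let $Y\subset G/P$ be a closed $S$-invariant subvariety of pure dimension.
\begin{enumerate}[(i),itemsep=4pt]
\item If $[Y]=\sum c_w[X_w]$ in $H_S^*(G/P)$, then $c_w\in\Pos(\Xi(Y))$.

\item Suppose $Y$ is Cohen-Macaulay and Du Bois. If $[\O_Y]=\sum p_w[\O_{X_w}]$ in $K_S(G/P)$, then
\[
  (-1)^{\dim Y-\ell(w)}p_w\in\Pos_K(\Xi(Y)).
\]
For $Y$ with arbitrary singularities, the same holds for the class $\rho_*[\O_{\widetilde Y}]$ of an equivariant projective desingularization $\rho\colon\widetilde Y\to Y$.

\item Let $\partial Y\subsetneq Y$ be a closed $S$-invariant subvariety, with ideal sheaf $\O_Y(-\partial Y)$. Suppose $Y$ and $\partial Y$ are Du Bois, and $Y^\circ=Y\smallsetminus\partial Y$ is affine and Cohen-Macaulay. If $[\O_Y(-\partial Y)]=\sum d_w\,\xi_w$ in the ideal-sheaf basis, then
\[
  (-1)^{\dim Y-\ell(w)}d_w\in\Pos_K(\Xi(Y^\circ)).
\]
\end{enumerate}
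\end{thmA}

This is proved as Theorem~\ref{t.main}. Rational singularities are Cohen-Macaulay and Du Bois, so (ii) also weakens the usual hypothesis on $Y$. The fractional exponents in \eqref{e.term} cannot be avoided, even for smooth curves (Example~\ref{ex.curve}).

The condition that $\partial Y$ be Du Bois does not appear in \cite[Theorem~A(ii)]{strong}, nor in the statement of \cite[Theorem~4.1]{agm} quoted there. It cannot simply be omitted: three concurrent lines in $\P^2$ contradict both statements (Example~\ref{ex.lines}). Boundaries of Schubert varieties are Du Bois, so the application made in \cite{strong} is unaffected.

\medskip

Now let $H\subset G$ be any closed connected subgroup containing $S$. Its {\it normal weights} $N(H)$ are the nonzero weights of $S$, with multiplicity, on
\[
  \fg/(\fh+\Ad_g\fb^-),
\]
again for general $g$ centralizing $S$. Whenever $Y^\circ$ is $H$-invariant, we have $\Xi(Y^\circ)\subset N(H)$ (Lemma~\ref{l.subgroup}). So Theorem~A holds for $H$-invariant subvarieties with $N(H)$ in place of $\Xi$. Our second theorem says that this multiset cannot be improved.

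\begin{thmB}
For a basis $\beta_1,\ldots,\beta_r$ of the character lattice of $S$, the following are equivalent.
\begin{enumerate}[(a),itemsep=3pt]
\item Every normal weight of $H$ is a nonnegative combination of the $\beta_i$.
\item For every $P$, and all $H$-invariant $Y$ and $\partial Y$ as in Theorem~A, the coefficients $c_w$ lie in $\Z_{\geq0}[\beta_1,\ldots,\beta_r]$, and the signed coefficients $p_w$ and $d_w$ lie in $\Z_{\geq0}[\ee^{-\beta_1}-1,\ldots,\ee^{-\beta_r}-1]$.
\item For every irreducible $H$-invariant $Y\subset G/B$, the coefficient $c_{w_\circ}$ lies in $\Z_{\geq0}[\beta_1,\ldots,\beta_r]$.
\end{enumerate}
Moreover, the product of all the normal weights is the coefficient $c_{w_\circ}$ of an irreducible $H$-invariant subvariety of $G/B$, so no multiplicity in $N(H)$ can be lowered.
\end{thmB}

The proof is in \S\ref{s.converse}. The hypotheses of \cite{strong} imply (a) for $H=SA$ (Proposition~\ref{p.sfact}), and they are strictly stronger (Example~\ref{ex.nofact}). Like them, condition (a) does not depend on $P$. For a single $P\neq B$, the cohomological and K-theoretic conclusions need not be equivalent (Example~\ref{ex.quadric}).

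Since $N(H)$ is computed one weight space at a time, the criterion is easy to apply. We illustrate this with the coproduct coefficients $\hat d^w_{\lambda,v}$ of the back stable Grothendieck polynomials of Lam, Lee, and Shimozono \cite{LLS3}. Order the integers by $1\prec2\prec\cdots\prec-1\prec0$.

\begin{cor*}
The coefficient $(-1)^{|\lambda|+\ell(v)-\ell(w)}\hat d^w_{\lambda,v}$ is a sum of monomials in the elements $\ee^{y_i-y_j}-1$, for $i\prec j$, in which each factor has exponent at most two if $j\leq0<i$, and at most one otherwise.
\end{cor*}

Without the bounds on exponents, this is \cite[Theorem~B]{strong}. The bounds in cohomology are due to Anderson \cite{infschub}, with a combinatorial proof for $v=e$ by Chou and Yu \cite{chou-yu}. In K-theory, Gregory, Hamaker, and Yu \cite{ghy} proved them for $v=e$ and $w$ vexillary.

\medskip

The proof of Theorem~A starts, as in \cite{brion,agm}, from the family of intersections of $Y$ with translates of an opposite Schubert variety. We use no mixing spaces. The family gives a mixed Hodge module on the space of translates, and the coefficient is read from its lowest Hodge piece at a fixed point. We compute this by taking nearby and vanishing cycles along one coordinate at a time. Non-characteristic coordinates contribute nothing, and the remaining ones carry the conormal weights.

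Several ingredients have antecedents. Specializing one coordinate at a time is a Hodge-theoretic form of Graham's argument; Knutson observed that the latter gives squarefree monomials (see \cite{strong}). In cohomology, subgroups of the unipotent radical normalized by $T$ are treated in \cite[\S19.4]{ecag} and by Gao and Xiong \cite{gao-xiong}. For certain spherical subgroups, Chen, Fan, Xiong, and Yao \cite{cfxy} compute coefficients on a slice to an orbit. Artin vanishing was used to prove sign rules on flag varieties by Sch\"urmann, Simpson, and Wang \cite{ssw}.

\setcounter{tocdepth}{1}
\tableofcontents

\part{Conormal weights and positivity}

\section{Background}\label{s.bg}

Varieties are complex, reduced, and quasi-projective, and may be reducible.

\subsection{Flag varieties}

Let $G$ be a connected reductive group, with opposite Borel subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$, and a parabolic subgroup $P\supset B$. Lie algebras are denoted by the corresponding gothic letters. We fix a subtorus $S\subset T$ and write $L$ for its centralizer in $G$. This group is connected, and $\mathfrak{l}$ is the zero weight space of $S$ in $\fg$.

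The $T$-fixed points $x_w$ of $X=G/P$ are indexed by minimal coset representatives $w$. We set $X_w=\overline{Bx_w}$, $X^w_\circ=B^-x_w$, and $X^w=\overline{X^w_\circ}$, so $\dim X_w=\codim X^w=\ell(w)$. The boundaries $\partial X_w$ and $\partial X^w$ are the complements of the open cells. Schubert varieties have rational singularities, and scheme-theoretic intersections of unions of Schubert varieties are reduced \cite[Chapters~2--3]{bk}.

\subsection{Equivariant cohomology and K-theory}\label{ss.eqK}

The one-dimensional representation with character $\chi$ has class $\ee^\chi\in R(S)$ and Chern class $\chi\in H_S^*(\pt)$. So the origin in a representation with weights $\chi_i$ has classes $\prod\chi_i$ and $\prod(1-\ee^{-\chi_i})$. We write $\alpha|_x$ for the restriction of a class on a smooth variety to a fixed point $x$. It depends only on the connected component of $x$ in the fixed locus.

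Put $\xi_w=[\O_{X_w}]-[\O_{\partial X_w}]$ and $\xi^w=[\O_{X^w}]-[\O_{\partial X^w}]$, and let $\int$ denote pushforward to a point. By duality of Schubert bases (see \cite[\S1.4]{strong}), the coefficients in Theorem~A are
\begin{equation}\label{e.coeff}
\begin{gathered}
  c_w=\int[Y]\cdot[X^w],\qquad p_w=\int[\O_Y]\cdot\xi^w,\\
  d_w=\int\big([\O_Y]-[\O_{\partial Y}]\big)\cdot[\O_{X^w}].
\end{gathered}
\end{equation}

On a smooth $S$-variety $M$ of dimension $n$, Grothendieck duality is the involution $\bD\alpha=(-1)^n\alpha^\vee\cdot[\omega_M]$ of $K_S(M)$. It commutes with projective pushforward. If $\cF$ is an equivariant coherent sheaf with $\dim\Supp\cF\leq d$, let $[\cF]_d\in H_S^*(M)$ be the class of its $d$-dimensional cycle. When $M$ is a representation, $[\cF]_d|_0$ is the degree $n-d$ term in the power series expansion of $[\cF]|_0$ \cite[\S8.5]{ms}.

\subsection{Du Bois singularities}\label{ss.db}

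A variety $Z$ is {\it Du Bois} if the natural map $\O_Z\to\underline\Omega^0_Z$ is a quasi-isomorphism; see \cite[Chapter~6]{kollar}. Rational singularities are Du Bois \cite{kovacs,saito00}, and products of Du Bois varieties are Du Bois \cite{doherty}. If two closed subvarieties and their scheme-theoretic intersection are Du Bois, then so is their union, by the Mayer-Vietoris triangle. By induction, every union of Schubert varieties is Du Bois.

We also need Schwede's criterion \cite{schwede}. Let $Z$ be closed and nowhere dense in a smooth variety $R$. Let $\sigma\colon\widetilde R\to R$ be a log resolution of $Z$ which is an isomorphism away from $Z$, and let $D=\sigma^{-1}(Z)_{\mathrm{red}}$. Then $Z$ is Du Bois if and only if $\O_Z\to R\sigma_*\O_D$ is a quasi-isomorphism.

\subsection{Microsupport}\label{ss.ss}

An algebraically constructible complex $K$ on a smooth variety $M$ has a microsupport $\ms(K)$, a closed conic subvariety of $T^*M$. It is unchanged by Verdier duality. It equals the union of the characteristic varieties $\Ch$ of the $\cD$-modules corresponding to the perverse cohomology sheaves of $K$ \cite[\S11.3]{ks}. We use three estimates \cite[Propositions~5.4.4, 5.4.5, 5.4.14]{ks}.
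\begin{enumerate}[(S1)]
\item If $f$ is proper, each covector in $\ms(Rf_*K)$ pulls back into $\ms(K)$ at some point of the fiber.
\item If $f$ is smooth, $\ms(f^*K)$ is the pullback of $\ms(K)$.
\item If $\ms(K)\cap\ms(K')$ lies in the zero section, then $\ms(K\otimes K')\subset\ms(K)+\ms(K')$.
\end{enumerate}
For $Z\subset M$ locally closed, $\Q_Z$ denotes the constant sheaf extended by zero. Suppose $G$ acts on $M$, with moment map $\mu_M\colon T^*M\to\fg^*$, and $Z$ is invariant under a closed subgroup $H$. Applying (S2) to the action and the projection $H\times M\to M$ gives
\begin{equation}\label{e.inv}
  \mu_M(\ms(\Q_Z))\subset\fh^\perp.
\end{equation}

\subsection{Mixed Hodge modules}\label{ss.mhm}

We use Saito's algebraic mixed Hodge modules \cite{saito88,saito90}, with right $\cD$-modules; a convenient summary is \cite[\S\S2--3]{park}. Morphisms are strict for the Hodge filtration, so each $F_p$ is an exact functor.

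Call a complex $\cK$ of mixed Hodge modules on $Z$ {\it effective} if $F_{-1}\cH^j\cK=0$ for all $j$, after embedding $Z$ in a smooth variety. Then $F_0\cH^j\cK$ is a coherent $\O_Z$-module. Neither the condition nor this sheaf depends on the embedding. Let $\bD_Z$ be the dual of the constant object $\Q_Z^H$.

\begin{enumerate}[(H1),itemsep=3pt]
\item The complex $\bD_Z$ is effective, and $F_0\cH^j\bD_Z\cong\mathcal{E}xt^j(\underline\Omega^0_Z,\omega_Z^\bullet)$ \cite[\S\S4--5]{saito00}. If $Z$ is smooth of dimension $d$, the underlying complex is $\omega_Z[d]$, with $F_0\omega_Z=\omega_Z$.

\item If $f$ is projective and $\cN$ is an effective module, then $f_*\cN$ is effective, and the natural map $R^if_*F_0\cN\to F_0\cH^if_*\cN$ is an isomorphism. This follows from strictness of direct images \cite[Theorem~2.14]{saito90}.

\item If $f$ is any morphism and $\cN$ is an effective module, then $f_*\cN$ is effective. The sheaf $F_0\cH^if_*\cN$ vanishes for $i<0$, and it vanishes for all $i$ if $F_0\cN=0$.
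\end{enumerate}
To deduce (H3) (cf.\ \cite[\S3]{park}), factor $f$ as an open embedding $j$, with complement a Cartier divisor, followed by a projective morphism. Then $j_*\cN$ is a single module with no sections supported on the divisor. So $F_p\cN=0$ implies $F_pj_*\cN=0$, and (H2) applies.

Next let $\cM$ be a mixed Hodge module on $\C\times M'$, with $M'$ smooth. Let $t$ be the coordinate on $\C$, and put $\theta=t\partial_t$. The {\it $V$-filtration} is a canonical exhaustive increasing filtration of $\cM$, discretely indexed by $\Q$, by submodules over the ring generated by $\cD_{M'}$, $t$, and $\theta$. It is preserved by $\cD$-linear maps. It satisfies $V_at\subset V_{a-1}$ and $V_a\partial_t\subset V_{a+1}$, and $\theta-a$ is nilpotent on $\gr^V_a=V_a/V_{<a}$. With the filtrations induced by $F$, the following properties are part of the definition of mixed Hodge modules \cite[\S\S3.1--3.2, 5.1]{saito88}, \cite[\S2]{saito90}.
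\begin{enumerate}[(V1)]
\item The map $t\colon F_pV_a\to F_pV_{a-1}$ is bijective for $a<0$.
\item The map $\partial_t\colon F_{p-1}\gr^V_{a-1}\to F_p\gr^V_a$ is bijective for $a>0$.
\item The filtered module $\bigoplus_{-1\leq a\leq0}\gr^V_a\cM$ underlies a mixed Hodge module on $M'$. (Up to Tate twists, it is the sum of the nearby cycles and the unipotent vanishing cycles.)
\end{enumerate}

A mixed Hodge module on a smooth $S$-variety $M$ will be called {\it equivariant} if its $\cD$-module is $S$-equivariant \cite[\S11.5]{htt} and the action preserves $F$. In particular, the Lie algebra $\mathfrak{s}$ acts through the corresponding vector fields. Since $S$ is connected, $\cD$-submodules are then $S$-stable, and $\cD$-linear maps between equivariant modules commute with $S$. If $\pi\colon Z\to M$ is an equivariant morphism, the modules
\[
  \cM_Z^j=\cH^j\pi_*\bD_Z
\]
are equivariant, by smooth base change along the action and the projection $S\times M\to M$. They are effective by (H1) and (H3).

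\section{Conormal weights}\label{s.weights}

Let $Y^\circ\subset X$ be nonempty, locally closed, and $S$-invariant. Since $\mu_X$ is proper,
\[
  C(Y^\circ)=\mu_X(\ms(\Q_{Y^\circ}))
\]
is a closed $S$-stable cone in $\fg^*$. In the applications it helps to replace $B^-$ by a parabolic subgroup $Q\supset B^-$.

\begin{definition}
The multiset $\Xi_Q(Y^\circ)$ contains each character $\chi\neq0$ with multiplicity
\[
  \min_{g\in L}\ \dim\big(C(Y^\circ)\cap(\Ad_g\fq)^\perp\cap\fg^*_{-\chi}\big).
\]
For a closed subgroup $H\supset S$, the multiset $N_Q(H)$ contains each $\chi\neq0$ with multiplicity
\[
  \min_{g\in L}\ \dim\big(\fg/(\fh+\Ad_g\fq)\big)_\chi .
\]
The subscript is omitted when $Q=B^-$.
\end{definition}

The dimension of a cone in a closed family is upper semicontinuous, so a general $g\in L$ attains all of these minima at once. The sets $\Pos(\Xi)$ and $\Pos_K(\Xi)$ grow with $\Xi$, and do not change when zero characters are added to it.

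\begin{lemma}\label{l.subgroup}
If $Y^\circ$ is $H$-invariant, then $\Xi_Q(Y^\circ)\subset N_Q(H)$.
\end{lemma}

\begin{proof}
By \eqref{e.inv}, $C(Y^\circ)\subset\fh^\perp$. The space $\fh^\perp\cap(\Ad_g\fq)^\perp$ is dual to $\fg/(\fh+\Ad_g\fq)$.
\end{proof}

\begin{lemma}\label{l.cones}
Let $\Xi=(\chi_1,\ldots,\chi_n)$, and let $\beta_1,\ldots,\beta_r$ be a basis of characters of $S$.
\begin{enumerate}[(1)]
\item If each $\chi_i$ is a nonnegative combination of the $\beta_j$, then
\[
 \Pos(\Xi)\subset\Z_{\geq0}[\beta_1,\ldots,\beta_r]\quad\text{and}\quad \Pos_K(\Xi)\subset\Z_{\geq0}[\ee^{-\beta_1}-1,\ldots,\ee^{-\beta_r}-1].
\]
\item If each $\chi_i$ is a difference of two of the $\beta_j$, then $\Pos_K(\Xi)$ consists of the sums of squarefree monomials $\prod_{i\in I}(\ee^{-\chi_i}-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the character $\gamma$ of \eqref{e.term} has nonnegative integer coordinates, so it suffices to substitute $\ee^{-\beta_j}=1+(\ee^{-\beta_j}-1)$ and expand.

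In (2), the matrix with columns $\chi_i$ is the incidence matrix of a directed graph, so it is totally unimodular. The nonempty polytope $\{(r_i)_{i\notin I} : 0\leq r_i\leq1,\ \sum r_i\chi_i=\gamma\}$ therefore has an integral vertex. Thus $\ee^{-\gamma}=\prod_{i\in J}\big(1+(\ee^{-\chi_i}-1)\big)$ for a set $J$ disjoint from $I$.
\end{proof}

We now compare with \cite[\S\S2--3]{strong}. There $A\subset G$ is a unipotent subgroup normalized by $S$, and $B'$ is a closed subgroup with $T\subset B'\subset B$. The pair is an {\it $S$-factorization} if there is a nonzero function $f$ on $B'$, invariant under conjugation by $S$, such that multiplication maps $A\times\{f\neq0\}\times(A\cap B^-)$ smoothly to a parabolic subgroup containing $B$. A basis is {\it sufficiently positive} if the weights of $S$ on $\fb'$ are nonnegative in it.

\begin{proposition}\label{p.sfact}
If $(A,B')$ is an $S$-factorization with a sufficiently positive basis, then every normal weight of $SA$ is nonnegative in this basis.
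\end{proposition}

\begin{proof}
Choose $b\in B'$ with $f(b)\neq0$, and a cocharacter $\nu$ of $S$ which is positive on the basis. By sufficient positivity, $g=\lim_{u\to0}\nu(u)b\nu(u)^{-1}$ exists and lies in $B'\cap L$. We have $f(g)=f(b)\neq0$, so smoothness at $(1,g,1)$ gives
\[
  \fa+\fb'+\Ad_g(\fa\cap\fb^-)\supset\fb.
\]
Since $g\in B$, we also have $\fb+\Ad_g\fb^-=\fg$. Hence $\fb'$ surjects onto $\fg/(\fa+\Ad_g\fb^-)$.
\end{proof}

\section{Hodge modules on a representation}\label{s.local}

In this section $E$ is an $n$-dimensional representation of $S$, and $\cM$ is an effective equivariant mixed Hodge module on $E$. We write $\cF=F_0\cM$, and $\Ch_0(\cM)\subset E^*$ for the fiber of the characteristic variety at the origin.

\begin{theorem}\label{t.local}
Let $t_1,\ldots,t_n$ be a basis of $E^*$, with $t_i$ of weight $-\chi_i$. Assume that no nonzero linear combination of $t_1,\ldots,t_k$ lies in $\Ch_0(\cM)$. Then
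\begin{equation}\label{e.local}
  [\cF]|_0=\sum_{\mathbf a} m_{\mathbf a}\,\ee^{a_1\chi_1+\cdots+a_n\chi_n}\prod_{i\,:\,a_i=0}(1-\ee^{-\chi_i}),
\end{equation}
where the $m_{\mathbf a}$ are positive integers, and $\mathbf a$ runs over a finite set of rational points of $[-1,0]^n$ such that
\begin{enumerate}[(1)]
\item $\sum a_i\chi_i$ is a character of $S$;
\item at most $\dim\Supp\cF$ of the $a_i$ are nonzero;
\item $a_1=\cdots=a_k=-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Restriction to a hyperplane.} Let $\iota\colon E'\to E$ be the hyperplane $t_1=0$. Take the $V$-filtration along $t=t_1$, and put $\cM_a=\gr^V_a\cM$ for $-1\leq a\leq0$. The filtration is canonical and $S$ rescales $t$, so $S$ preserves it.

Because $F_{-1}\cM=0$, (V2) gives $F_0\gr^V_a=0$ for $a>0$. Therefore $\cF\subset V_0$. With $\cF'=\cF\cap V_{<0}$, we get an exact sequence
\[
  0\to\cF'\to\cF\to\iota_*F_0\cM_0\to0.
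\]
By (V1), $t$ is a nonzerodivisor on $\cF'$, and $\cF't=\cF\cap V_{<-1}$. So the derived restriction of $\cF'$ to $E'$ is $\cF'/\cF't$, which has a finite filtration with quotients $F_0\cM_a$ for $-1\leq a<0$. It follows that
\begin{equation}\label{e.step}
  \iota^*[\cF]=\sum_{-1\leq a<0}[F_0\cM_a]+(1-\ee^{-\chi_1})\,[F_0\cM_0]
\end{equation}
in $K_S(E')$. We also see that $\dim\Supp F_0\cM_a\leq\dim\Supp\cF$ for each nonzero term, with strict inequality if $a<0$.

{\it Iteration.} Each $\cM_a$ has $F_{-1}=0$, and by (V3) it is a filtered direct summand of a mixed Hodge module. Properties (V1) and (V2) pass to filtered direct summands. We may therefore repeat the construction with $t_2,\ldots,t_n$, obtaining finite-dimensional $S$-modules
\[
  \cM_{\mathbf a}=\gr^V_{a_n}\cdots\gr^V_{a_1}\cM.
\]
By \eqref{e.step},
\[
  [\cF]|_0=\sum_{\mathbf a}[F_0\cM_{\mathbf a}]\prod_{a_i=0}(1-\ee^{-\chi_i}).
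\]
Set $m_{\mathbf a}=\dim F_0\cM_{\mathbf a}$, and discard the terms where this is zero. The estimate on supports proves (2).

{\it Weights.} An element $\zeta\in\mathfrak{s}$ acts on sections of $\cM$ as right multiplication by $\sum\chi_i(\zeta)\theta_i$, where $\theta_i=t_i\partial_{t_i}$. (To check the sign: on a line, $dt$ has weight $-\chi$, and $dt\cdot\theta=-dt$.) Once $\gr^V_{a_i}$ has been taken, $\theta_i-a_i$ is a nilpotent $\cD$-linear endomorphism, so it preserves all later $V$-filtrations. Hence the $\theta_i-a_i$ induce commuting nilpotent operators on $\cM_{\mathbf a}$, and the only eigenvalue of $\zeta$ on this space is $\sum a_i\chi_i(\zeta)$. This proves (1) and \eqref{e.local}.

{\it Non-characteristic coordinates.} Suppose $k\geq1$, and let $m$ be a germ of a section of $V_a\cM$ at the origin. Since $t=t_1$ is not in $\Ch_0(\cM)$, the germ $m$ is killed by an operator whose principal symbol is nonzero at $(0,dt)$. After multiplying on the right by a unit, this operator has the form $\partial_t^l+\sum_{j<l}\partial_t^jR_j$, where the $R_j$ do not involve $\partial_t$. Multiplying on the right by $t^l$ gives
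\[
  m\,(\theta+1)\cdots(\theta+l)=-\sum_{j<l}m\,\partial_t^j\,t^lR_j\ \in V_{a-1}.
\]
So $\gr^V_a\cM$ has zero stalk at the origin unless $a$ is a negative integer. In particular, $m_{\mathbf a}\neq0$ forces $a_1=-1$.

It also follows that near the origin we have $V_{-1}=\cM$ and $V_{<-1}=V_{-2}=\cM t$. Thus $\cM_{-1}=\cM/\cM t$ is the non-characteristic restriction of $\cM$ to $E'$. By \cite[Theorem~2.4.6]{htt}, $\Ch_0(\cM_{-1})$ lies in the image of $\Ch_0(\cM)$ in $E^*/\C t_1$. This image contains no nonzero combination of $t_2,\ldots,t_k$, and (3) follows by induction.
\end{proof}

\begin{corollary}\label{c.local}
Let $\Lambda\subset E^*$ be a closed $S$-stable cone containing $\Ch_0(\cM)$. Let $\Xi$ contain each character $\chi$ with multiplicity $\dim(\Lambda\cap E^*_{-\chi})$. Then
\[
  (-1)^n(\bD[\cF])|_0\in\Pos_K(\Xi).
\]
If $\dim\Supp\cF\leq d$, then also $[\cF]_d|_0\in\Pos(\Xi)$.
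\end{corollary}

\begin{proof}
In each $E^*_{-\chi}$, choose a subspace of codimension $\dim(\Lambda\cap E^*_{-\chi})$ which meets $\Lambda$ only in $0$. Let $K$ be the sum of these subspaces. Then $K\cap\Lambda=0$. Indeed, otherwise $S$ would have a fixed point on the projective variety $\P(K\cap\Lambda)$, giving a nonzero weight vector in $K\cap\Lambda$.

Apply Theorem~\ref{t.local} with $t_1,\ldots,t_k$ a basis of $K$, so that $\Xi=(\chi_{k+1},\ldots,\chi_n)$. The operation $(-1)^n\bD$ inverts characters and multiplies by $\ee^{-\sum\chi_i}$. With $I=\{i:a_i=0\}$, it sends the term of \eqref{e.local} indexed by $\mathbf a$ to
\[
  m_{\mathbf a}\,\ee^{-\sum_{i\notin I}(1+a_i)\chi_i}\prod_{i\in I}(\ee^{-\chi_i}-1).
\]
By (1) and (3), this lies in $\Pos_K(\Xi)$. If $\dim\Supp\cF\leq d$, then (2) says $|I|\geq n-d$. So the degree $n-d$ part of \eqref{e.local} is the sum of $m_{\mathbf a}\prod_{i\in I}\chi_i$ over the terms with $|I|=n-d$, which lies in $\Pos(\Xi)$.
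\end{proof}

\section{The family of translates}\label{s.family}

Fix a parabolic subgroup $Q\supset B^-$, and let $M=G/Q$. For a locally closed $Q$-stable subvariety $X'\subset X$, consider
\[
  \cX'=\{(gQ,y) : y\in gX'\}\subset M\times X.
\]
Both projections are $G$-equivariant, so they are Zariski locally trivial fibrations. Given an $S$-equivariant morphism $Y'\to X$, put
\[
  Z(Y',X')=\cX'\times_XY',
\]
and write $\pi$ for its projection to $M$. This variety is locally the product of $Y'$ with the fiber of $\cX'$ over $x_e$. If $X'$ is closed, that fiber is a closed $P$-stable subvariety of $M$. It is therefore a union of Schubert varieties, and a single one if $X'$ is irreducible. In particular, $Z(Y',X')$ is Du Bois when $X'$ is closed and $Y'$ is Du Bois.

\begin{lemma}\label{l.restrict}
Let $X'$ be closed, let $Y'$ be projective, and let $x=gQ$ with $g\in L$. Writing $[\O_{Y'}]$ also for its pushforward to $X$, we have
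\[
  \pi_*[\O_{Z(Y',X')}]\big|_x=\int[\O_{Y'}]\cdot[\O_{X'}].
\]
If $X'$ and $Y'$ have pure dimension, the same holds for fundamental classes in cohomology.
\end{lemma}

\begin{proof}
Since $L$ is connected, we may take $g=1$. Since $\cX'$ is flat over $X$, the class of $Z(Y',X')$ on $M\times X$ is the product of the class of $\cX'$ with the pullback of the class of $Y'$. Since $\cX'$ is flat over $M$, its class restricts on $\{x\}\times X$ to that of $X'$. Now use base change for $M\times X\to M$.
\end{proof}

To express these classes by Hodge modules, define
\[
  h(Z)=\sum_j(-1)^j[F_0\cM_Z^j]\in K_S(M)
\]
for any equivariant morphism $\pi\colon Z\to M$. Up to duality, this is the degree zero part of the equivariant motivic Chern class \cite{bsy,amss}. We include a proof of the properties we need.

\begin{lemma}\label{l.class}
If $Z'\subset Z$ is closed and $S$-invariant, then $h(Z)=h(Z')+h(Z\smallsetminus Z')$. If $Z$ is a closed invariant Du Bois subvariety of a smooth $S$-variety $R$ which is projective over $M$, then
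\[
  \bD h(Z)=\pi_*[\O_Z].
\]
\end{lemma}

\begin{proof}
The triangle $i_*\bD_{Z'}\to\bD_Z\to j_*\bD_{Z\smallsetminus Z'}$ gives a long exact sequence of equivariant Hodge modules on $M$. Applying $F_0$ proves additivity.

If $Z$ is smooth of dimension $d$ and projective over $M$, then (H1) and (H2) give $F_0\cM_Z^j\cong R^{j+d}\pi_*\omega_Z$. The isomorphism is natural, so it commutes with $S$. Thus $h(Z)=\pi_*\bD[\O_Z]$, which proves the formula in this case.

In general, we may now assume that $Z$ contains no component of $R$. Take $\sigma\colon\widetilde R\to R$ and $D$ as in \S\ref{ss.db}, with $\sigma$ projective and equivariant. By additivity, $h(R)-h(Z)=h(\widetilde R)-h(D)$. By the smooth case and $R\sigma_*\O_{\widetilde R}=\O_R$, we have $h(R)=h(\widetilde R)$. So $h(Z)=h(D)$.

Both $h(D)$ and $[\O_D]$ are computed by inclusion-exclusion from the intersections of components of $D$, which are smooth and invariant. Hence $\bD h(D)$ is the pushforward of $[\O_D]$ to $M$. By Schwede's criterion, this is $\pi_*[\O_Z]$.
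\end{proof}

The next estimate plays the role that transversality plays in \cite{agm,strong}.

\begin{lemma}\label{l.ss}
Let $\pi$ and $p$ be the projections of $\cX'$ to $M$ and $X$. For any constructible complex $K$ on $X$,
\[
  \mu_M\big(\ms(R\pi_!\,p^*K)\big)\subset\mu_X(\ms(K)).
\]
In particular, if $Y^\circ\subset X$ is locally closed and $S$-invariant, and $Z=Z(Y^\circ,X')$, then $\mu_M(\Ch\cM^j_Z)\subset C(Y^\circ)$ for all $j$.
\end{lemma}

\begin{proof}
The complex $R\pi_!\,p^*K$ is the direct image of $\Q_{\cX'}\otimes\mathrm{pr}_X^*K$ under the proper map $M\times X\to M$. Write covectors on $M\times X$ as pairs $(\eta,\eta')$. By \eqref{e.inv}, those in $\ms(\Q_{\cX'})$ satisfy
\[
  \mu_M(\eta)+\mu_X(\eta')=0.
\]
By (S2), those in $\ms(\mathrm{pr}_X^*K)$ have $\eta=0$. The map $\mu_X$ is injective on each cotangent space, so (S3) applies. Together with (S1), it shows that for each $\eta\in\ms(R\pi_!\,p^*K)$ there is an $\eta'$ with $(\eta,\eta')\in\ms(\Q_{\cX'})$ and $-\eta'\in\ms(K)$. Then $\mu_M(\eta)=\mu_X(-\eta')$, as required.

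For the last assertion, take $K=\Q_{Y^\circ}$. The complex underlying $\pi_*\bD_Z$ is the Verdier dual of $R\pi_!\,p^*K$.
\end{proof}

\section{Positivity theorems}\label{s.positivity}

Theorem~A is the case $Q=B^-$ of the following statement.

\begin{theorem}\label{t.main}
Let $Q\supset B^-$ be a parabolic subgroup which stabilizes $X^w$. Then parts {\rm(i)} and {\rm(iii)} of Theorem~A hold for this $w$ with $\Xi_Q$ in place of $\Xi$. So does part {\rm(ii)}, if $Q$ also stabilizes $X^w_\circ$.
\end{theorem}

Let $n=\dim M$ and $d=n+\dim Y-\ell(w)$. The K-theoretic statements use three varieties, each of pure dimension $d$:
\begin{equation}\label{e.three}
  Z(Y^\circ,X^w),\qquad Z(Y,X^w_\circ),\qquad Z(\widetilde Y,X^w_\circ).
\end{equation}
They correspond to part (iii) and to the two assertions of part (ii), respectively. We postpone to Corollary~\ref{c.vanish} the fact that, under the corresponding hypotheses, each of them satisfies
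\begin{equation}\label{e.vanish}
  F_0\cM^j_Z=0\quad\text{for } j\neq-d.
\end{equation}

\begin{proof}
In parts (i) and (ii), put $Y^\circ=Y$. Choose $g\in L$ attaining the minima which define $\Xi_Q(Y^\circ)$, and let $x=gQ$. The translate by $g$ of the big cell is an invariant neighborhood of $x$, equivariantly isomorphic to $E=T_xM$. The moment map identifies $E^*$ with $(\Ad_g\fq)^\perp$. Apply Corollary~\ref{c.local} with $\Lambda=C(Y^\circ)\cap E^*$. It shows that for any effective equivariant module $\cM$ on $M$ with $\mu_M(\Ch\cM)\subset C(Y^\circ)$, we have
\begin{align}
  (-1)^n(\bD[F_0\cM])|_x&\in\Pos_K(\Xi_Q(Y^\circ)), \label{e.posK}\\
  [F_0\cM]_d|_x&\in\Pos(\Xi_Q(Y^\circ))\quad\text{if }\dim\Supp F_0\cM\leq d. \label{e.posH}
\end{align}

{\it Part }(i). Let $Z=Z(Y,X^w)$, which is projective of pure dimension $d$. The sheaf $F_0\cM_Z^{-d}$ is supported on $\pi(Z)$. Let $\Sigma\subset M$ be the union of the image of the singular locus of $Z$ and the locus of positive-dimensional fibers. This is a closed set of dimension less than $d$. Over its complement, $Z$ is smooth and $\pi$ is finite, and $F_0\cM_Z^{-d}=\pi_*\omega_Z$ by (H1) and (H2). Thus $[F_0\cM_Z^{-d}]_d=\pi_*[Z]$. By Lemma~\ref{l.restrict} and \eqref{e.coeff}, this class restricts to $c_w$ at $x$. Now apply Lemma~\ref{l.ss} and \eqref{e.posH}.

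{\it Part }(iii). Let $Z=Z(Y^\circ,X^w)$. It is the complement of $Z(\partial Y,X^w)$ in $Z(Y,X^w)$, and these are closed Du Bois subvarieties of $M\times X$. Lemmas~\ref{l.restrict} and \ref{l.class}, with \eqref{e.coeff} and \eqref{e.vanish}, give
\[
  d_w=(\bD h(Z))|_x=(-1)^d(\bD[F_0\cM_Z^{-d}])|_x.
\]
Since $d-n=\dim Y-\ell(w)$, the assertion follows from Lemma~\ref{l.ss} and \eqref{e.posK}.

{\it Part }(ii). Let $Z=Z(Y,X^w_\circ)$, the complement of $Z(Y,\partial X^w)$ in $Z(Y,X^w)$. If $Y$ is Cohen-Macaulay and Du Bois, the argument just given yields $p_w=(-1)^d(\bD[F_0\cM_Z^{-d}])|_x$, and we conclude in the same way.

For arbitrary $Y$, let $\widetilde Z=Z(\widetilde Y,X^w_\circ)$. Applying Lemma~\ref{l.class} with $R=M\times\widetilde Y$, we find that the coefficient of $\rho_*[\O_{\widetilde Y}]$ is $(-1)^d(\bD[F_0\cM_{\widetilde Z}^{-d}])|_x$. It remains to replace $\cM_{\widetilde Z}^{-d}$ by a module to which \eqref{e.posK} applies.

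The map $Z\to Y$ is smooth, so $\rho'\colon\widetilde Z\to Z$ is a desingularization. By the decomposition theorem,
\[
  \rho'_*\bD_{\widetilde Z}\cong\mathcal I[d]\oplus\mathcal R,
\]
where $\mathcal I$ is a Tate twist of the intersection complex of $Z$, and $\mathcal R$ has nowhere dense support. By Grauert-Riemenschneider vanishing, $R\rho'_*\omega_{\widetilde Z}$ is a single sheaf, and it has no sections with nowhere dense support. So (H2) gives $F_0\cH^j\mathcal R=0$ for all $j$. By (H3), the direct summand $\cM=\cH^0\pi_*\mathcal I$ of $\cM^{-d}_{\widetilde Z}$ contains all of $F_0$. Being a summand, it is effective and equivariant.

The perverse sheaf underlying $\mathcal I$ is self-dual, and is a shift of the pullback of $\mathrm{IC}_Y$. Lemma~\ref{l.ss} therefore gives $\mu_M(\Ch\cM)\subset\mu_X(\ms(\mathrm{IC}_Y))$. Each simple summand of $\mathrm{IC}_Y$ is a composition factor of ${}^p\cH^{\dim Y}\Q_Y$, so $\ms(\mathrm{IC}_Y)\subset\ms(\Q_Y)$. Now \eqref{e.posK} applies to $\cM$.
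\end{proof}

\section{Vanishing theorems}\label{s.vanishing}

\begin{theorem}\label{t.vanish}
Let $\pi\colon Z\to M$ be an affine morphism. Let $\cK$ be an effective complex on $Z$ with $F_0\cH^k\cK=0$ for $k\neq-d$. Then $F_0\cH^j\pi_*\cK=0$ for $j\neq-d$.
\end{theorem}

\begin{proof}
Apply the exact functor $F_0$ to the spectral sequence
\[
  \cH^i\pi_*\cH^k\cK\ \Longrightarrow\ \cH^{i+k}\pi_*\cK.
\]
By (H3), it kills the terms with $k\neq-d$, and those with $i<0$. The terms with $i>0$ are zero by Artin's vanishing theorem for affine morphisms \cite[Th\'eor\`eme~4.1.1]{bbd}.
\end{proof}

\begin{corollary}\label{c.vanish}
Under the corresponding hypotheses of Theorem~\ref{t.main}, each variety in \eqref{e.three} satisfies \eqref{e.vanish}.
\end{corollary}

\begin{proof}
The variety $Z(Y^\circ,X^w)$ is closed in $M\times Y^\circ$, with $Y^\circ$ affine. The variety $Z(Y,X^w_\circ)$ is closed in a bundle over $M$ whose fiber is the affine space $X^w_\circ$. So both are affine over $M$.

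In the first two cases, $Z$ is locally a product of Cohen-Macaulay Du Bois varieties. By (H1), $F_0\cH^k\bD_Z=\cH^k\omega_Z^\bullet$, which is zero for $k\neq-d$. Apply the theorem with $\cK=\bD_Z$. In the third case, apply it on $Z(Y,X^w_\circ)$ with $\cK=\rho'_*\bD_{\widetilde Z}$. The hypothesis holds by (H2) and Grauert-Riemenschneider vanishing.
\end{proof}

This completes the proof of Theorem~A.

\part{Sharpness and applications}

\section{The converse}\label{s.converse}

Let $H\supset S$ be a closed connected subgroup of $G$. In $G/B$, the variety $X^{w_\circ}$ is the point $x_{w_\circ}$, whose stabilizer is $B^-$. So $c_{w_\circ}=[Y]|_{x_{w_\circ}}$.

It is convenient to work on the group. The map $G\to G/B$, $k\mapsto kx_{w_\circ}$, is smooth, and it is equivariant when $S$ acts on $G$ by conjugation. Taking preimages identifies the irreducible closed $H$-invariant subvarieties of $G/B$ with the set $\mathcal Y$ of irreducible closed subvarieties $W\subset G$ satisfying $HWB^-=W$. The coefficient $c_{w_\circ}$ becomes
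\[
  c(W)=[W]|_1 .
\]
Let $W_0=\overline{HLB^-}\in\mathcal Y$.

\begin{lemma}\label{l.euler}
For general $g\in L$, the variety $W_0$ is smooth at $g$, and right translation identifies its tangent space with $\fh+\mathfrak l+\Ad_g\fb^-$. Consequently $c(W_0)=\prod_{\chi\in N(H)}\chi$.
\end{lemma}

\begin{proof}
Consider the multiplication map $H\times L\times B^-\to W_0$. The points which map to the smooth locus, with surjective differential, form a nonempty open set. This set is stable under $H\times B^-$, so it contains $(1,g,1)$ for general $g$. This proves the first assertion. The weights of the normal space at $g$ are then $N(H)$. Finally, $[W_0]|_1=[W_0]|_g$, because $L$ is connected and pointwise fixed by $S$.
\end{proof}

\begin{lemma}\label{l.semi}
If $W\in\mathcal Y$ properly contains $W_0$, there is a nonzero regular function $\varphi$ on $W$ which vanishes on $W_0$ and is an eigenvector for $H\times B^-$.
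\end{lemma}

\begin{proof}
By Chevalley's theorem, $H$ is the stabilizer of a point $[v]\in\P(V)$, for some representation $V$ of $G$. The map $k\mapsto[k^{-1}v]$ identifies $H\backslash G$ with the orbit of $[v]$. The images of $W_0$ and $W$ are distinct closed $B^-$-stable subsets of this orbit, so they have distinct closures in $\P(V)$.

In some degree, the forms vanishing on the first closure, modulo those vanishing on the second, therefore make up a nonzero finite-dimensional $B^-$-module. By the Lie-Kolchin theorem it contains an eigenvector $\Phi$. Take $\varphi(k)=\Phi(k^{-1}v)$. This is also an eigenvector for $H$, since $\Phi$ is homogeneous and $H$ rescales $v$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The last assertion is Lemma~\ref{l.euler}. Condition (a) implies (b) by Theorem~A and Lemmas~\ref{l.subgroup} and \ref{l.cones}, and (b) includes (c).

Assume (c). Let $W\in\mathcal Y$ properly contain $W_0$, and take $\varphi$ as in Lemma~\ref{l.semi}. Since $S\subset H\cap B^-$, there is a character $\eta$ with $\varphi(sks^{-1})=\eta(s)\varphi(k)$. Write the divisor of $\varphi$ as $\sum m_jD_j$, with $m_j>0$. Each $D_j$ lies in $\mathcal Y$, because $H\times B^-$ is connected, and at least one contains $W_0$. The equivariant class of this divisor is $\eta\cdot[W]$, so
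\begin{equation}\label{e.div}
  \eta\cdot c(W)=\sum_j m_j\,c(D_j).
\end{equation}
All terms on the right lie in $\Z_{\geq0}[\beta_1,\ldots,\beta_r]$, and $c(W_0)\neq0$. By induction on dimension, the right side of \eqref{e.div} is nonzero, and $c(W)\neq0$, for every such $W$. A nonzero polynomial with nonnegative coefficients is positive on the orthant where all $\beta_i>0$. By \eqref{e.div}, the character $\eta$ is positive on this orthant too.

Now let $\chi$ be a normal weight. Take a general $g\in L$, and a vector $\zeta\in\fg_\chi$ outside $\fh+\Ad_g\fb^-$. Since $\chi\neq0$, the vector $\zeta$ is nilpotent. By Lemma~\ref{l.euler}, the curve $\exp(\C\zeta)g$ is not contained in $W_0$. So
\[
  W=\overline{H\exp(\C\zeta)\,L\,B^-}
\]
is a member of $\mathcal Y$ which properly contains $W_0$. Let $\varphi$ and $\eta$ be as above for this $W$.

As $\varphi$ is a nonzero eigenvector for $H\times B^-$, there is an $l\in L$ for which the polynomial $f(u)=\varphi(\exp(u\zeta)l)$ is nonzero. Conjugating by $s\in S$ gives $f(\chi(s)u)=\eta(s)f(u)$. Hence $\eta=k\chi$ for an integer $k\geq0$. Therefore $\chi$ is positive on the orthant, so its coordinates are nonnegative. This proves (a).
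\end{proof}

For subgroups of the unipotent radical $U\subset B$, the whole cone $\Pos(N(H))$ is needed.

\begin{proposition}
Let $H=SA$, where $A\subset U$ is a closed subgroup normalized by $S$. Then $N(H)$ consists of the nonzero weights of $\fu/\fa$. Every squarefree monomial in $N(H)$ is the coefficient $c_{w_\circ}$ of an $H$-invariant subvariety of $G/B$.
\end{proposition}

\begin{proof}
A general $g\in L$ lies in $UB^-$, and then $\fu\cong\fg/\Ad_g\fb^-$. This proves the first claim. A proper subalgebra of $\fu$ is properly contained in its normalizer. So we can choose weight vectors $\zeta_1,\ldots,\zeta_n$, giving a basis of $\fu/\fa$, such that each $\zeta_i$ normalizes $\fa+\C\zeta_1+\cdots+\C\zeta_{i-1}$. The map
\[
  (a,u)\mapsto a\exp(u_1\zeta_1)\cdots\exp(u_n\zeta_n)\,x_{w_\circ}
\]
is then an $S$-equivariant isomorphism from $A\times\C^n$ onto the big cell. The closure of $\{u_i=0\text{ for }i\in I\}$ is $H$-invariant, and its class restricts at $x_{w_\circ}$ to the product of the weights of the $\zeta_i$, for $i\in I$.
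\end{proof}

\section{Coproduct coefficients}\label{s.coprod}

We recall the geometric description of the coproduct coefficients from \cite[\S9]{strong}. Fix a partition $\lambda$ and finitely supported permutations $v,w$ of $\Z$, and take $m\gg n\gg0$. Let $V$ have basis $e_i$, for $-m<i\leq m$, and let $V_{>q}$ be the span of the $e_i$ with $i>q$. The diagonal torus $S\subset GL(V)$ scales $e_i$ by the character $y_i$. Let it act diagonally on $\bV=V\oplus V$, and take $G=GL(\bV)$. Direct sum of subspaces defines a closed embedding
\[
  \boxplus\colon Gr(m,V)\times Fl(m-n,\ldots,m+n;V)\to X=Fl(2m-n,\ldots,2m+n;\bV).
\]
Let $Y=\boxplus(X_\lambda\times X_v)$, and let $\partial Y$ be the complement of the image of the open cell.

Let $Q\subset G$ be the stabilizer of the subspaces $\bV_{>q}=V_{>0}\oplus V_{>q}$, for $-m\leq q\leq m$. The opposite Borel subgroup of $G$ is chosen inside $Q$. The variety $X^w$ is defined by rank conditions relative to the $\bV_{>q}$, so it is $Q$-stable. The coproduct coefficients $\hat c^w_{\lambda,v}$ and $\hat d^w_{\lambda,v}$ are the coefficients $c_w$ and $d_w$ of $[Y]$ and $[\O_Y(-\partial Y)]$.

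\begin{theorem}\label{t.coprod}
Let $\Xi$ contain $y_j-y_i$ once if $0<i<j$ or $i<j\leq0$, and twice if $j\leq0<i$. Then $\hat c^w_{\lambda,v}\in\Pos(\Xi)$, and $(-1)^{|\lambda|+\ell(v)-\ell(w)}\hat d^w_{\lambda,v}$ is a sum of products $\prod_{\chi\in I}(\ee^{-\chi}-1)$ over submultisets $I\subset\Xi$.
\end{theorem}

\begin{proof}
The varieties $Y$ and $\partial Y$ are isomorphic to unions of Schubert varieties, so they are Du Bois. The complement $Y^\circ$ is an affine space. All three are invariant under the product $H$ of the two upper-triangular groups in $GL(V)\times GL(V)$. By Theorem~\ref{t.main} and Lemmas~\ref{l.subgroup} and \ref{l.cones}(2), it suffices to show $N_Q(H)\subset\Xi$.

Let $E_i\subset\bV$ be the weight space spanned by $(e_i,0)$ and $(0,e_i)$, and let $\ell_i\subset E_i$ be the line through $(e_i,e_i)$. Choose $g\in L=\prod GL(E_i)$ carrying $(0,e_i)$ into $\ell_i$ for $i\leq0$, and $(e_i,0)$ into $\ell_i$ for $i>0$. The intersection $g\bV_{>q}\cap E_i$ changes only when $q$ passes from $i-1$ to $i$. It drops from $\ell_i$ to $0$ if $i\leq0$, and from $E_i$ to $\ell_i$ if $i>0$.

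The weight space of $y_j-y_i$ in $\fg$ is $\Hom(E_i,E_j)$. Its intersection with $\fh$ is the plane of diagonal matrices if $j<i$, and zero if $j>i$. The condition for $\varphi\in\Hom(E_i,E_j)$ to lie in $\Ad_g\fq$ is as follows.
\[
\begin{array}{c|c|c}
 \text{range} & \text{condition} & \dim\big(\fg/(\fh+\Ad_g\fq)\big)_{y_j-y_i}\\ \hline
 i<j\leq0\ \text{ or }\ 0<i<j & \varphi(\ell_i)\subset\ell_j & 1\\
 i\leq0<j & \text{none} & 0\\
 j<i\leq0 & \varphi(\ell_i)=0 & 0\\
 0<j<i & \varphi(E_i)\subset\ell_j & 0\\
 j\leq0<i & \varphi=0 & 2
\end{array}
\]
In the third and fourth rows, the condition defines a plane containing no nonzero diagonal matrix, which explains the zeros. The last column is the multiplicity of $y_j-y_i$ in $\Xi$.
\end{proof}

This proves the corollary stated in the introduction.

\section{Examples}\label{s.examples}

The first example shows that Theorem~A applies in cases where no subgroup helps.

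\begin{example}\label{ex.curve}
Let $G=PGL_2\times PGL_2$ and $X=\P^1\times\P^1$. Let $S\cong\C^*$, with basis $\beta$, be the subtorus on which the simple roots are $\alpha_1=-\beta$ and $\alpha_2=3\beta$. Let $t_i$ be the coordinate on the $i$th factor which vanishes at the $B^-$-fixed point and has weight $-\alpha_i$. Consider the smooth curve $Y$ defined by $t_2=t_1^{-3}$. The identity component of its stabilizer is $S$, and $N(S)=(-\beta,3\beta)$ is nonnegative in no basis.

Here $\alpha_i$ is a conormal weight exactly when $Y$ is tangent to the line $t_i=0$. So $\Xi(Y)=(3\beta)$, and Theorem~A gives positivity in $\beta$. Indeed, the invariant function $t_1^3t_2-1$ has divisor $Y-3X_{s_2}-X_{s_1}$, from which one computes
\[
  [\O_Y]=[\O_{X_{s_1}}]+(1+\ee^{-\beta}+\ee^{-2\beta})\big([\O_{X_{s_2}}]-[\O_{X_e}]\big).
\]
The exponents use the fractions $0,\frac13,\frac23$ of the conormal weight. Since $\beta$ is not the sum of a subset of $\{\alpha_1,\alpha_2\}$, the coefficient $1+\ee^{-\beta}+\ee^{-2\beta}$ is not a combination of squarefree monomials in $\ee^{-\alpha_1}-1$ and $\ee^{-\alpha_2}-1$.
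\end{example}

Next, the criterion of Theorem~B is strictly weaker than the existence of a suitable $S$-factorization.

\begin{example}\label{ex.nofact}
Let $G=(PGL_2)^n$ with $n\geq2$, and choose $S\cong\C^*$ so that $\alpha_1=\cdots=\alpha_{n-1}=\beta$ and $\alpha_n=-\beta$. Let $e_i$ and $f_i$ be root vectors for $\alpha_i$ and $-\alpha_i$. Take $H=SA$, where $\fa$ is spanned by $f_1+\cdots+f_{n-1}+e_n$. Then $N(H)$ consists of $n-1$ copies of $\beta$, so the conditions of Theorem~B hold.

Suppose $(A',B')$ were an $S$-factorization with $A'\subset H$ and $\beta$ sufficiently positive. Then $e_n\notin\fb'$, so $\dim B'<\dim B$. The group $A'$ is trivial or equal to $A$, and $A'\cap B^-$ is trivial. Counting dimensions, we must have $A'=A$, with $AB'$ dense in $B$. This is impossible, since $A\not\subset B$.
\end{example}

The Du Bois hypothesis on the boundary in Theorem~A(iii) cannot be replaced by the Cohen-Macaulay property.

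\begin{example}\label{ex.lines}
Let $G=PGL_3$ and $S=\{\mathrm{diag}(s,1,1)\}$, with $\beta(s)=s$. The positive roots restrict to $\beta,\beta,0$. So $(\{1\},B)$ is an $S$-factorization for which $\beta$ is sufficiently positive. Take $Y=X=\P^2$ and
\[
  \partial Y=\{z_2z_3(z_2+z_3)=0\}.
\]
This divisor is reduced, invariant, Cohen-Macaulay, and ample.

The ideal sheaf of the triangle $z_1z_2z_3=0$ is equivariantly isomorphic to $\omega_X$. Multiplication by $(z_2+z_3)/z_1$, a rational function of weight $\beta$, carries it onto $\O_X(-\partial Y)$. Therefore
\[
  d_e=\int[\O_X(-\partial Y)]=\ee^\beta\int[\omega_X]=\ee^{\beta},
\]
which is not a polynomial in $\ee^{-\beta}-1$.
\end{example}

Finally, $G/B$ cannot be replaced by a given $G/P$ in condition (c) of Theorem~B, even if (b) is restricted to that $P$.

\begin{example}\label{ex.quadric}
Let $X=\P^3$, and let $H=SO_4$ preserve the form $z_1z_4+z_2z_3$. Its diagonal torus $S$ acts on $\C^4$ with weights $y_1,y_2,-y_2,-y_1$. The only nonempty closed invariant subvarieties are $X$ and the quadric $D$, and
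\[
  [D]=2[\P^2]+2y_1[X].
\]
So all cohomological coefficients on $X$ are positive in the basis $\beta_1=y_1$, $\beta_2=-y_2$. However, the coefficient of $[\O_X(-D)]$ dual to the line $z_1=z_2=0$ is the Euler characteristic of $\O(-2)$ on that line. This equals $-\ee^{-y_1-y_2}=-\ee^{-\beta_1+\beta_2}$, so positivity in this basis fails in K-theory.
\end{example}

\end{document}
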